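\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}\def\FF{\mathbb{F}}\def\ZZ{\mathbb{Z}}
\def\cB{\mathcal{B}}\def\cC{\mathcal{C}}\def\cQ{\mathcal{Q}}
\def\fS{\mathfrak{S}}\def\vep{\varepsilon}
\def\sA{\mathsf{A}}\def\sD{\mathsf{D}}\def\sK{\mathsf{K}}\def\sL{\mathsf{L}}\def\sN{\mathsf{N}}
\def\im{\operatorname{im}}\def\End{\operatorname{End}}\def\Aut{\operatorname{Aut}}
\def\chr{\operatorname{char}}
\def\step#1{\smallskip\noindent\emph{#1}}

\title[The category of calibrated representations]{The category of calibrated representations of two boundary Temperley-Lieb algebras}
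\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A module for the two boundary Temperley-Lieb algebra $TL_k$ is calibrated if the Murphy elements act on it by simultaneously diagonalizable operators. Daugherty and Ram classified the irreducible calibrated modules over $\CC$, with $t$ not a root of unity and with restrictions on the boundary parameters $t_0,t_k$. We determine the whole category of calibrated modules, irreducible or not, for all parameters and over an algebraically closed field of any characteristic. It is a direct sum of module categories of explicit finite dimensional algebras. Outside two families of parameters we list all the indecomposable calibrated modules and give formulas for the action. The first family, $t_0=t_k=1$ with $t$ of order $2k-2$, is tame. The second, $t=1$ with $t_0=t_k=-1$, is wild exactly when $k\ge4$.
\end{abstract}

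\maketitle
\tableofcontents

\section{Introduction}

In \cite[Theorem 4.3]{DR2}, Daugherty and Ram classified the irreducible calibrated modules of the two boundary Temperley-Lieb algebra $TL_k$ by marked shapes with two rows. Their theorem rests on the corresponding classification for the affine Hecke algebra of type C \cite{DR1}, and it inherits the hypotheses made there. The field is $\CC$, the parameter $t$ is not a root of unity, and $t_0^{1/2}t_k^{1/2}$ and $-t_0^{-1/2}t_k^{1/2}$ must avoid, among other things, the values $\pm1$, $\pm t^{\pm1/2}$, $\pm t^{\pm1}$. The present paper removes all of these hypotheses, and it also removes the hypothesis of irreducibility. A calibrated module need not be semisimple, so the second step is a separate problem. The excluded parameters turn out to be the ones where its answer is most varied.

The algebra $TL_k$ and its finite dimensional quotients, the symplectic blob algebras, were studied by de Gier and Nichols \cite{GN}, and the blocks of the latter over $\CC$ were found in \cite{KMP}. The closest recent work is that of Bowman, Daugherty, De Visscher, Muth and Poulain d'Andecy \cite{BDDMP}. They use the irreducible calibrated modules at generic parameters to obtain a graded cellular structure on the symplectic blob algebra, and they conjecture its graded decomposition numbers. For Hecke algebras of type A and their cyclotomic quotients, irreducible calibrated modules at roots of unity are classified in \cite{Ru,BNS}. We know of no earlier description of the reducible calibrated $TL_k$-modules.

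In Section 2 we present $TL_k$ in terms of the Murphy elements (Proposition \ref{pres}). In this presentation each relation can be tested on one or two weight spaces at a time, so the classification for the Hecke algebra is not needed. The use of intertwiners between weight spaces follows \cite{Ra,DR1}.

In Section 3 we split the calibrated modules into categories $\cC_\theta$, for $\theta\in\FF^\times$, and encode their weights by lattice paths. The main point is Proposition \ref{walls}, which says that a path meeting a wall contributes nothing unless its weight is that of a straight line. The path formulas are those of the height models \cite{ABF,Pa,We}, and a path basis for $TL_k$ with respect to different Murphy elements appears in \cite{GN}.

Section 4 contains the main result. Theorems \ref{main} and \ref{nonregular} identify every $\cC_\theta$ with the module category of an explicit finite dimensional algebra. For all but at most four values of $\theta$, this algebra is given by a quiver with relations that is read off from the walls and the markings. The irreducible calibrated modules for all parameters are listed in Corollary \ref{irreps}.

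In Section 5 we find the indecomposable calibrated modules (Theorem \ref{indec}) and the representation type of every $\cC_\theta$ (Theorem \ref{type}). The type is finite except in two cases. If $t_0=t_k=1$ and $t$ has order $2k-2$, then one $\cC_\theta$ is tame. There we reduce the classification to standard tame problems. If $t=1$ and $t_0=t_k=-1$, then one $\cC_\theta$ is wild for $k\ge4$, so no list can be expected. At these last parameters we determine the type for $k=2,3$ as well, without writing out the modules.

\section{The two boundary Temperley-Lieb algebra $TL_k$}

Throughout, $\FF$ is an algebraically closed field, $k\ge2$, and modules are finite dimensional. Fix $q,u,v\in\FF^\times$. These are the parameters $t^{1/2},t_0^{1/2},t_k^{1/2}$ of \cite{DR2}. Put
$$t=q^2,\quad t_0=u^2,\quad t_k=v^2,\qquad \delta=q+q^{-1},\quad \alpha=u-u^{-1},\quad \beta=v-v^{-1}.$$

\subsection{The algebras $H_k$ and $TL_k$}

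The Hecke algebra $H_k$ has generators $T_0,\dots,T_k$. They satisfy the braid relations of affine type C, with bonds of length four at the two ends, and
$$T_0^2=\alpha T_0+1,\qquad T_i^2=(q-q^{-1})T_i+1\quad(0<i<k),\qquad T_k^2=\beta T_k+1.$$
Put $e_0=T_0-u$, $e_k=T_k-v$, and $e_i=T_i-q$ for $0<i<k$. As in \cite[Theorem 3.1]{DR2}, the algebra $TL_k$ is the quotient of $H_k$ by $e_ie_{i\pm1}e_i=e_i$, for $0<i,i\pm1<k$, and the boundary relations
$$e_1e_0e_1=(uq^{-1}+u^{-1}q)e_1,\qquad e_{k-1}e_ke_{k-1}=(vq^{-1}+v^{-1}q)e_{k-1}.$$
The \emph{Murphy elements} are
$$W_1=T_{0^\vee}T_0,\qquad W_{i+1}=T_iW_iT_i,\qquad\text{where}\quad T_{0^\vee}=T_1^{-1}\cdots T_{k-1}^{-1}T_kT_{k-1}\cdots T_1.$$
The Bernstein presentation \cite[Theorem 2.2]{DR1} says that $H_k$ is generated by $T_0,\dots,T_{k-1}$, with their braid and quadratic relations, and commuting invertible elements $W_1,\dots,W_k$, subject to
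\begin{equation}\label{W}\tag{W}
\begin{gathered}
T_iW_j=W_jT_i\quad(j\ne i,i+1),\qquad W_1T_0-T_0W_1^{-1}=\alpha W_1+\beta,\\
W_{i+1}T_i-T_iW_i=T_iW_{i+1}-W_iT_i=(q-q^{-1})W_{i+1}\quad(0<i<k).
\end{gathered}
\end{equation}
It comes from a presentation of the affine braid group \cite[Chapters 3 and 4]{Ma}, and so it holds over any field.

\subsection{The Bernstein presentation of $TL_k$}

\begin{prop}\label{pres}
The algebra $TL_k$ is presented by generators $T_0,e_1,\dots,e_{k-1}$ and commuting invertible $W_1,\dots,W_k$, with relations \eqref{W}, in which $T_i=e_i+q$, and
\begin{gather}
e_i^2=-\delta e_i,\qquad e_ie_{i\pm1}e_i=e_i,\qquad e_ie_j=e_je_i\quad(|i-j|>1),\label{R1}\tag{R1}\\
T_0^2=\alpha T_0+1,\qquad T_0e_i=e_iT_0\quad(i>1),\qquad e_1T_0e_1=-q\alpha e_1,\label{R2}\tag{R2}\\
e_1W_1W_2=te_1.\label{R3}\tag{R3}
\end{gather}
Furthermore, in $TL_k$,
\begin{equation}\label{eWW}
e_iW_iW_{i+1}=t^ie_i\qquad\text{for }0<i<k.
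\end{equation}
\end{prop}

\begin{proof}
Conjugation by the half twist in $T_1,\dots,T_{k-1}$ carries $(T_k,T_{k-1})$ to $(T_{0^\vee},T_1)$. So the boundary relations are $e_1Xe_1=-q\xi e_1$ for $(X,\xi)=(T_0,\alpha)$ and $(T_{0^\vee},\beta)$. Since $X^2=\xi X+1$,
\begin{equation}\label{flip}
e_1XT_1X-qe_1=(e_1Xe_1+q\xi e_1)X.
\end{equation}
Thus they are equivalent to $e_1B=qe_1$ and $e_1A=qe_1$, where $B=T_0T_1T_0$ and $A=T_{0^\vee}T_1T_{0^\vee}$. Both $A$ and $B$ commute with $e_1$. As $T_0$ commutes with $T_1T_{0^\vee}T_1^{-1}$,
$$W_1W_2=T_{0^\vee}(T_1T_{0^\vee}T_1^{-1})T_0T_1T_0T_1=AB.$$
So, given $e_1B=qe_1$, the relation $e_1A=qe_1$ is equivalent to \eqref{R3}. The braid relations can be omitted. Those of length three follow from \eqref{R1}. The one of length four follows from \eqref{R2}, by \eqref{flip} and its mirror image.

For \eqref{eWW}, we have $W_{i+1}W_{i+2}=T_iT_{i+1}W_iW_{i+1}T_{i+1}T_i$, while \eqref{R1} gives $e_{i+1}T_iT_{i+1}=T_iT_{i+1}e_i=qe_{i+1}e_i$ and $e_iT_{i+1}T_i=qe_ie_{i+1}$. By induction,
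$$e_{i+1}W_{i+1}W_{i+2}=t^i\,T_iT_{i+1}e_iT_{i+1}T_i=t^{i+1}e_{i+1}e_ie_{i+1}=t^{i+1}e_{i+1}.\qedhere$$
\end{proof}

\subsection{The operators $\tau_i$}

A module $M$ is \emph{calibrated} if $M=\bigoplus M_\gamma$, where $\gamma\in(\FF^\times)^k$ and $W_i$ acts on $M_\gamma$ by $\gamma_i$. We call $\gamma$ a \emph{weight} of $M$ if $M_\gamma\ne0$. Let $s_0$ invert $\gamma_1$ and let $s_i$ exchange $\gamma_i$ and $\gamma_{i+1}$. Write $T_i$ as the sum of its \emph{diagonal part}, which preserves each $M_\gamma$, and an operator $\tau_i$ with no component from any $M_\gamma$ to itself. Comparing components shows that \eqref{W} is equivalent to the conditions $\tau_iM_\gamma\subseteq M_{s_i\gamma}$ together with the following equations for the diagonal parts on $M_\gamma$:
\begin{equation}\label{diag}
(\gamma_{i+1}-\gamma_i)[T_i]_\gamma=(q-q^{-1})\gamma_{i+1},\qquad
(\gamma_1-\gamma_1^{-1})[T_0]_\gamma=\alpha\gamma_1+\beta.
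\end{equation}
In particular, if $t\ne1$ then no weight has $\gamma_i=\gamma_{i+1}$, and $[e_i]_\gamma=0$ whenever $\gamma_{i+1}=t\gamma_i$.

Let $\zeta_1=uv+u^{-1}v^{-1}$ and $\zeta_2=-uv^{-1}-u^{-1}v$. Say that $y\in\FF^\times$ is \emph{marked} if $y+y^{-1}\in\{\zeta_1,\zeta_2\}$. From the identity
$$(y-y^{-1})^2-(\alpha y+\beta)(\alpha y^{-1}+\beta)=(y+y^{-1}-\zeta_1)(y+y^{-1}-\zeta_2)$$
we see that $y=\pm1$ is marked exactly when $\alpha y+\beta=0$. For $y^2\ne1$ put
$$d(y)=\frac{\alpha y+\beta}{y-y^{-1}},\qquad \kappa(y)=1+d(y)d(y^{-1}).$$
By the same identity, $\kappa(y)=0$ exactly when $y$ is marked. Since $d(y)+d(y^{-1})=\alpha$, when $\gamma_1^2\ne1$
\begin{equation}\label{tau0}
T_0^2=\alpha T_0+1\ \text{ on }M_\gamma\qquad\text{if and only if}\qquad \tau_0^2=\kappa(\gamma_1)\ \text{ on }M_\gamma.
\end{equation}
If $T_0$ preserves $M_\gamma$, then $T=T_0$ makes $M_\gamma$ a module for $R(\gamma_1)$, where
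$$R(y)=\FF[T]\big/\big(T^2-\alpha T-1,\ (y-y^{-1})T-\alpha y-\beta\big).$$
This algebra is $0$ if $y$ is not marked, and it is $\FF$ if $y$ is marked and $y^2\ne1$. If $y=\pm1$ is marked, it is $\FF\times\FF$ when $t_0\ne-1$ and $\FF[x]/(x^2)$ when $t_0=-1$.

\section{Weights of calibrated representations}

\subsection{The categories $\cC_\theta$}

Let $\gamma$ be a weight of a calibrated module $M$. If $e_iM_\gamma\ne0$ then $\gamma_i\gamma_{i+1}=t^i$, by \eqref{eWW}. If $e_iM_\gamma=0$ then $W_{i+1}=T_iW_iT_i$ gives $\gamma_{i+1}=t\gamma_i$. Hence
\begin{equation}\label{dichotomy}
\gamma_i\gamma_{i+1}=t^i\qquad\text{or}\qquad\gamma_{i+1}=t\gamma_i.
\end{equation}
The element $C=q^{1-k}W_k+q^{k-1}W_k^{-1}$ commutes with $T_0,\dots,T_{k-2}$. When $\gamma_{k-1}\gamma_k=t^{k-1}$ it has the same eigenvalue on $M_\gamma$ and $M_{s_{k-1}\gamma}$, so it also commutes with $e_{k-1}$ on $M$. Its eigenspaces are therefore submodules. For $\theta\in\FF^\times$ let
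$$\cC_\theta=\cC_{\theta^{-1}}\quad\text{be the category of calibrated modules on which }C=\theta+\theta^{-1}.$$
The category of calibrated modules is the direct sum of the distinct $\cC_\theta$.

\subsection{Paths and walls}

Fix $\theta$, and for $r\in\ZZ$ put $\eta_r=\theta q^r$ and $\{r\}=\eta_r-\eta_r^{-1}$. An integer $r$ is a \emph{wall} if $\{r\}=0$, and it is \emph{marked} if $\eta_r$ is marked. If $w$ is a wall then $\eta_{2w-r}=\eta_r^{-1}$, so reflection in $w$ preserves both the walls and the marked integers.

A \emph{path} is a sequence of integers $h=(h_0,\dots,h_k)$ with $h_k=0$ and $\vep_i=h_i-h_{i-1}=\pm1$. Its weight $\gamma(h)$ is given by
$$\gamma_i=q^{i-1}\eta_{h_i}^{\vep_i}=q^{i}\eta_{h_{i-1}}^{\vep_i},\qquad\text{so that}\qquad
\gamma_i\gamma_{i+1}=t^i\eta_{h_i}^{\vep_i+\vep_{i+1}},\quad \gamma_{i+1}=t\gamma_i\,\eta_{h_i}^{\vep_{i+1}-\vep_i}.$$
Write $M_h=M_{\gamma(h)}$. By \eqref{dichotomy} and downward induction on $i$, every weight of a module in $\cC_\theta$ is the weight of a path. The path is unique if none of $h_1,\dots,h_k$ is a wall. Reflecting the part of a path that precedes a visit to a wall does not change the weight.

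The path $h$ \emph{turns at $i$} if $h_{i-1}=h_{i+1}$. In that case $s_ih$ denotes the other path that agrees with $h$ away from $i$. Similarly $s_0h$ is the other path that agrees with $h$ away from $0$. Then $\gamma(s_ih)=s_i\gamma(h)$. The two \emph{straight} paths are $S_\pm=\pm(k,k-1,\dots,0)$, and
$$\gamma(S_\pm)=(y_\pm,ty_\pm,\dots,t^{k-1}y_\pm),\qquad\text{where}\quad y_+=\eta_{k-1}^{-1},\quad y_-=\eta_{1-k}.$$

If $h$ does not turn at $i$ and $h_i$ is not a wall, then $e_iM_h=0$ by \eqref{eWW}. If $h$ turns at $i$ and $r=h_{i-1}$ is not a wall, then \eqref{diag} and $e_i^2=-\delta e_i$ give
\begin{equation}\label{taui}
e_i=-\frac{\{h_i\}}{\{r\}}+\tau_i\qquad\text{and}\qquad\tau_i^2=\frac{\{r+1\}\{r-1\}}{\{r\}^2}\qquad\text{on }M_h.
\end{equation}

\begin{prop}\label{walls}
Let $t\ne1$ and $M\in\cC_\theta$, and let $h$ be a path that meets a wall and has $M_h\ne0$. Then $h_i$ is a wall whenever $h$ turns at $i$. Consequently $\gamma(h)$ is $\gamma(S_+)$ or $\gamma(S_-)$.
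\end{prop}

\begin{proof}
Suppose not. Choose $h,i,j$ with $|i-j|$ minimal such that $M_h\ne0$, $h_j$ is a wall, $h$ turns at $i$, and $h_i$ is not a wall. Strictly between $i$ and $j$ the path neither turns nor meets a wall.

If $|i-j|=1$ then $\gamma_i=\gamma_{i+1}$, which is impossible.

If $|i-j|=2$ then $h_i=h_j\pm2$, so $t^2\ne1$, and $\gamma(h)$ has three consecutive entries $(c,t^{\pm1}c,c)$. Exchanging either adjacent pair of these entries creates equal neighbours, so both of the corresponding $\tau$'s vanish on $M_h$. By \eqref{diag}, the two corresponding $e$'s act on $M_h$ by the scalars $0$ and $-\delta$. Now \eqref{R1} forces $\delta=0$, contrary to $t^2\ne1$.

If $|i-j|\ge3$ then none of $r-1,r,r+1$ is a wall, where $r=h_{i-1}$. So $M_{s_ih}\ne0$ by \eqref{taui}. The path $s_ih$ turns at height $r$ at the neighbour of $i$ nearer to $j$, which contradicts minimality.

It follows that $\gamma_{i+1}=t\gamma_i$ for all $i$. Since $\gamma_k=q^{k-1}\theta^{\pm1}$, the last statement holds.
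\end{proof}

\section{Calibrated representations of $TL_k$}

Call $\theta$ \emph{regular} if $0$ is not a wall and $1,-1$ are not both walls. Thus $\theta$ fails to be regular only if $\theta^2=1$, or if $\theta^2=t=-1\ne1$. In this section $\equiv$ denotes congruence modulo $2$.

\subsection{The quiver attached to a regular $\theta$}\label{quiver}

Let $w_+$ be the smallest wall in $[1,k-1]$, or $k+1$ if there is none. Let $w_-$ be the largest wall in $[1-k,-1]$, or $-k-1$ if there is none. Say that $w_\pm$ is \emph{real} if $|w_\pm|<k$. Regularity gives $w_+-w_-\ge3$, and it gives $t^2\ne1$ if there is a real wall. Let
$$m_0<m_1<\dots<m_n$$
be the integers $m\equiv k-1$ in $[w_-,w_+]$ that are marked or equal to $\pm(k+1)$. If there are fewer than two of these, put $n=0$. Let $R_\pm=R(y_\pm)$ if $w_\pm$ is real and $R_\pm=0$ otherwise. For a real wall put
$$p_\pm=2w_\pm\mp k,\qquad j_\pm=k-|w_\pm|.$$

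An object of the category $\cQ_\theta$ consists of vector spaces $V_1,\dots,V_n$, modules $U_\pm$ for $R_\pm$, and linear maps as follows.
\begin{enumerate}[\quad(Q1)]
\item For $0<l<n$ there are maps $f_l\colon V_l\to V_{l+1}$ and $g_l\colon V_{l+1}\to V_l$ with $f_lg_l=0$ and $g_lf_l=0$.
\item If $w_+$ is real and $p_++1=m_l$ with $1\le l\le n$, there are maps $a_+\colon V_l\to U_+$ and $b_+\colon U_+\to V_l$ with
$$a_+b_+=0,\qquad b_+R_+a_+=0,\qquad\text{and, if $l<n$,}\quad f_lb_+=0,\quad a_+g_l=0.$$
\item If $w_-$ is real and $p_--1=m_{l-1}$ with $1\le l\le n$, there are maps $a_-\colon V_l\to U_-$ and $b_-\colon U_-\to V_l$ with
$$a_-b_-=0,\qquad b_-R_-a_-=0,\qquad\text{and, if $l>1$,}\quad g_{l-1}b_-=0,\quad a_-f_{l-1}=0.$$
\end{enumerate}
A morphism is a family of linear maps commuting with all these maps and with $R_\pm$.

\subsection{Construction of the modules}

A path is \emph{interior} if $w_-<h_i<w_+$ for all $i$. In that case none of $h_1,\dots,h_k$ is a wall. When $w=w_+$ is real, let
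$$P_+=(p_+,\,p_++1,\,\dots,\,w-1,\ w-2,\ w-1,\,w-2,\,\dots,\,0).$$
This path is obtained from $S_+$ by reflecting in $w$ the part before position $j_+$, and then applying $s_{j_+}$. So $\gamma(P_+)=s_{j_+}\gamma(S_+)$. It is interior exactly when $p_+>w_-$. Define $P_-$ symmetrically.

Given an object of $\cQ_\theta$, define spaces $N_p$ for $p\equiv k$. Put $N_p=V_l$ if $m_{l-1}<p<m_l$, and put $N_p=0$ if there is no such $l$. For $m\equiv k-1$ define $F_m\colon N_{m-1}\to N_{m+1}$ and $G_m\colon N_{m+1}\to N_{m-1}$ by
$$(F_m,G_m)=\begin{cases}(f_l,g_l)&\text{if $m=m_l$ with $0<l<n$,}\\ (1,\kappa(\eta_m))&\text{if $m_{l-1}<m<m_l$ for some $l$,}\\(0,0)&\text{otherwise.}\end{cases}$$
Let
$$M=U_+\oplus U_-\oplus\bigoplus_{h\text{ interior}}N_{h_0},$$
and write $x_h$ for the copy of $x\in N_{h_0}$ in the summand indexed by $h$. Give this summand the weight $\gamma(h)$, and give $U_\pm$ the weight $\gamma(S_\pm)$. Let $T_0$ act on $U_\pm$ by $T\in R_\pm$, and put
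\begin{equation}\label{actT}
T_0x_h=d(\gamma_1(h))\,x_h+\begin{cases}(F_{h_1}x)_{s_0h}&\text{if }h_0<h_1,\\(G_{h_1}x)_{s_0h}&\text{if }h_0>h_1.\end{cases}
\end{equation}
The last term is omitted if $s_0h$ is not interior. Let $e_i=E_i+X_i$, where $E_i$ vanishes on $U_\pm$ and on the summands whose paths do not turn at $i$, and
\begin{equation}\label{actE}
E_ix_h=-\sum_{\substack{h'\in\{h,\,s_ih\}\\h'\text{ interior}}}\frac{\{h'_i\}}{\{h_{i-1}\}}\,x_{h'}\qquad\text{if $h$ turns at $i$.}
\end{equation}
The only nonzero components of the operators $X_i$ are
\begin{equation}\label{actX}
x_{P_\pm}\mapsto a_\pm x\qquad\text{and}\qquad z\mapsto(b_\pm z)_{P_\pm}\quad(z\in U_\pm),\qquad\text{for }i=j_\pm.
\end{equation}

\begin{thm}\label{main}
Let $\FF$ and $q,u,v\in\FF^\times$ be arbitrary, and let $\theta$ be regular. The formulas \eqref{actT}--\eqref{actX} make $M$ a calibrated $TL_k$-module, and they define an equivalence of categories $\cQ_\theta\to\cC_\theta$.
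\end{thm}

\begin{proof}
By a \emph{datum} we mean the following, with no relations imposed: spaces $N_p$ for all $p\equiv k$ in $(w_-,w_+)$, maps $F_m,G_m$ between consecutive ones, $R_\pm$-modules $U_\pm$, and maps $a_\pm,b_\pm$ between $N_{p_\pm}$ and $U_\pm$ if $P_\pm$ is interior. The formulas above define operators for any datum. We show that each module in $\cC_\theta$ comes from a datum, and then find which data give modules.

Replacing $(\theta,h)$ by $(\theta^{-1},-h)$ exchanges the two walls, so we discuss only $w=w_+$. Since $w_+-w_-\ge3$, every initial segment of a path that stays in $(w_-,w_+)$ extends to an interior path. We shall also use that
\begin{equation}\label{onewall}
\text{if $P_+$ is interior and $k-1$ is a wall, then $w=k-1$.}
\end{equation}
Indeed, if $w<k-1$ then the reflection $p_++1$ of $k-1$ is a wall, and it is the height of $P_+$ at position $1$.

\step{Step 1: The weight spaces.}
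Let $M\in\cC_\theta$. Put $U_\pm=M_{S_\pm}$ if $w_\pm$ is real and $U_\pm=0$ otherwise. A path that is not interior meets a real wall. By Proposition \ref{walls}, $M$ is therefore the direct sum of $U_+$, $U_-$ and the $M_h$ with $h$ interior.

Suppose that $h$ and $h'=s_ih$ are interior, with $i\ge1$. Define $\phi_i\colon M_h\to M_{h'}$ by $\tau_i=-\{h'_i\}\{h_{i-1}\}^{-1}\phi_i$. Then $\phi_i^2=1$ by \eqref{taui}. If $|i-j|>1$, comparing components in $e_ie_j=e_je_i$ gives $\phi_i\phi_j=\phi_j\phi_i$.

The interior paths with $h_0=p$ are closed under pointwise minimum, so there is a lowest one. Any other such path can be lowered by some $s_i$: choose $i$ with $h_i$ maximal among the positions where $h$ is above the lowest path. Two different lowering moves occur at nonadjacent positions, and so they commute. By induction on $\sum h_i$, the composite of the $\phi_i$ along a descending chain from $h$ to the lowest path does not depend on the chain. We may thus identify all the $M_h$ with $h_0=p$ with a single space $N_p$, in such a way that every $\phi_i$ is the identity. The components of $e_i$ between interior paths are then given by \eqref{actE}.

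\step{Step 2: The remaining components.}
If $h$ and $s_0h$ are interior, then $\tau_0\colon M_h\to M_{s_0h}$ commutes with the $\phi_i$ for $i\ge2$. As in Step 1, these connect all interior paths with given $h_0$ and $h_1$. So $\tau_0$ is given by maps $F_m$ and $G_m$ as in \eqref{actT}. If $h$ is interior and $s_0h$ is not, then $s_0h$ starts on a real wall and turns at a height that is not a wall. Hence $M_{s_0h}=0$.

Let $w$ be real. If $k-1$ is a wall then $s_0$ fixes $\gamma(S_+)$. If not, then $M_{s_0S_+}=0$ by Proposition \ref{walls}. In both cases $T_0$ preserves $U_+$, which is therefore an $R_+$-module.

The diagonal part of $e_i$ vanishes on $U_+$. If $\tau_i$ has a nonzero component into or out of $U_+$, then $k-i$ is a wall, by \eqref{eWW}. Since $t^2\ne1$, the weight $s_i\gamma(S_+)$ is not that of a straight path, so it must be the weight of an interior path. But it is also the weight of the path built from the wall $k-i$ in the way that $P_+$ is built from $w$. That path passes through $k-i-1$, so it is interior only if $k-i=w$. Hence the remaining components of the $e_i$ are as in \eqref{actX}.

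So $M$ comes from a datum. A homomorphism preserves weight spaces and commutes with the $\tau_i$. Hence homomorphisms are the same as morphisms of data.

\step{Step 3: The relations.}
Now take any datum. The relations \eqref{W} and \eqref{R3} hold by construction. Let $m^*$ be the largest integer $m\le w$ with $m\equiv k-1$. We claim that \eqref{R1} and \eqref{R2} are equivalent to the following conditions and their counterparts for $w_-$:
\begin{enumerate}[\quad(C1)]
\item $G_mF_m=\kappa(\eta_m)$ and $F_mG_m=\kappa(\eta_m)$, whenever $m\pm1\in(w_-,w_+)$;
\item if $w$ is real and $m^*$ is not marked, then $N_{m^*-1}=0$;
\item $a_+b_+=0$ and $b_+R_+a_+=0$;
\item $F_{p_++1}b_+=0$ and $a_+G_{p_++1}=0$, whenever these maps are defined.
\end{enumerate}

By \eqref{tau0}, the quadratic relation for $T_0$ is equivalent to (C1) together with the case $m^*=w-1$ of (C2).

Let $|i-j|>1$. Then $E_i$ and $E_j$ commute. The path $P_+$ turns only at $j_+$ and its neighbours, and similarly for $P_-$. Hence $X_ie_j=e_jX_i=0$ and $X_je_i=e_iX_j=0$, and so $e_ie_j=e_je_i$.

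Let $i\ge2$. The operator $e_i$ does not change $\gamma_1$, so by \eqref{onewall} it commutes with the diagonal part of $T_0$. Also $E_i$ commutes with $\tau_0$. Since $\tau_0$ has no component into or out of $U_\pm$, the relation $\tau_0X_i=X_i\tau_0$ says that both sides vanish. This is (C4).

It remains to compute $e_iYe_i$ for $Y=1$, for $Y=e_{i\pm1}$, and for $Y=T_0$ when $i=1$. The operator $e_i$ only involves weights with $\gamma_i\gamma_{i+1}=t^i$, and the nondiagonal part of $Y$ changes this product. Hence $e_iYe_i=e_iDe_i$, where $D$ is the diagonal part of $Y$. We may therefore work on one space $M_h\oplus M_{s_ih}$, where $h$ is interior and turns at $i$. Put $r=h_{i-1}$.

\emph{Case 1: $s_ih$ is interior.} Here
$$e_i=-\frac1{\{r\}}\begin{pmatrix}\{r+1\}\\ \{r-1\}\end{pmatrix}\begin{pmatrix}1&1\end{pmatrix},\qquad\text{so}\qquad
e_iDe_i=-\frac{\{r+1\}D_++\{r-1\}D_-}{\{r\}}\,e_i,$$
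where $D_\pm$ is the scalar by which $D$ acts for the path with $h_i=r\pm1$. For $Y=1$ the coefficient is $-\delta$. For $Y=e_{i\pm1}$, exactly one of the two paths turns at $i\pm1$. It has $D=-\{r\}/\{h_i\}$, the other has $D=0$, and the coefficient is $1$. For $Y=T_0$ we have $\{r\pm1\}D_\pm=\pm(\alpha q\eta_r^{\pm1}+\beta)$, and the coefficient is $-q\alpha$. So the relations hold.

\emph{Case 2: $s_ih$ meets $w$.} Then $r=w-1$ and $h_i=w-2$, and
$$e_i=\begin{pmatrix}-\delta&b\\a&0\end{pmatrix},\qquad D=\begin{pmatrix}c&0\\0&D'\end{pmatrix},\qquad
e_iDe_i=\begin{pmatrix}\delta^2c+bD'a&-\delta cb\\-\delta ca&c\,ab\end{pmatrix},$$
with $c$ a scalar. Here $(a,b)=(a_+,b_+)$ if $(h,i)=(P_+,j_+)$, and otherwise the second summand is zero.

For $Y=1$ the relation says that $ab=0$ and $ba=0$. Assume this from now on. For $Y=e_{i\pm1}$ we have $h_{i\pm2}=w-2$, because $h$ is interior. So $c=-1/\delta$ and $D'=0$, and $e_iDe_i=e_i$.

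For $Y=T_0$, this case occurs exactly when $w$ is real and $m^*=w$. Put $\sigma=\eta_w=\pm1$. Then $c=d(\sigma t)$, and
$$e_1T_0e_1+q\alpha e_1=\begin{pmatrix}\delta\rho+bTa&-\rho b\\-\rho a&0\end{pmatrix},\qquad\text{where}\quad\rho=\delta c-q\alpha=\frac{\alpha+\sigma\beta}{q-q^{-1}}.$$
If $w$ is marked then $\rho=0$, and the relation is $bTa=0$. If $w$ is not marked then $\rho\ne0$. The second summand is then zero, since it can only be present when $w=k-1$, in which case $R_+=0$. So the relation is $N_{w-1}=0$, which is the case $m^*=w$ of (C2). Finally, if $P_+$ is interior and $j_+>1$, then $T$ is a scalar by \eqref{onewall}, and $b_+Ta_+=0$ follows from $b_+a_+=0$. This proves the claim.

\step{Step 4: Comparison with $\cQ_\theta$.}
If $m$ is not marked, then (C1) says that $F_m$ is invertible and $G_m=\kappa(\eta_m)F_m^{-1}$. Use these maps to identify the $N_p$ with $m_{l-1}<p<m_l$ with a single space $V_l$. Condition (C2) and its counterpart then say exactly that all the other $N_p$ are zero, and (C1) reduces to (Q1).

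If $U_+\ne0$ then $k-1$ is marked, and hence so is its reflection $p_++1$. So $a_+$ and $b_+$ can be nonzero only if $p_++1=m_l$ with $l\ge1$. In that case $P_+$ is interior, and (C3) and (C4) become (Q2). The same argument gives (Q3).
\end{proof}

\subsection{The remaining values of $\theta$}

Let $\sK$ be the quiver obtained from a square by replacing each edge by two opposite arrows, with all paths of length two equal to zero. Let $\cB_k$ be the algebra with generators $T_0,e_1,\dots,e_{k-1}$ and relations \eqref{R1} and \eqref{R2}. This is the blob algebra \cite{MS}. It is finite dimensional, being a quotient of the Hecke algebra of type $B_k$.

\begin{thm}\label{nonregular}
\leavevmode
\begin{enumerate}[(a)]
\item If $\theta^2=1\ne t$, then $\cC_\theta$ is equivalent to the category of $R(y_+)$-modules.
\item If $\theta^2=t=-1\ne1$, then $\cC_\theta$ is equivalent to the category of $R(y_+)\times R(y_-)$-modules, unless $k=2$ and $t_0=t_k=1$. In that case it is equivalent to the category of representations of $\sK$.
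\item Let $\theta^2=t=1$ and $\sigma=\theta q^{k-1}$. If $\sigma$ is not marked then $\cC_\theta=0$. If $\sigma$ is marked, then $\cC_\theta$ is the category of $\cB_k$-modules, with every $W_i$ acting by $\sigma$. If moreover $t_0\ne-1$, this category is semisimple, with irreducible modules of dimensions $\binom kj$ for $0\le j\le k$. If $t_0=-1$, its irreducible modules are those of the ordinary Temperley-Lieb algebra \eqref{R1}, with $T_0=u$.
\end{enumerate}
\end{thm}

\begin{proof}
In (a) and (b) every path meets a wall, so the only possible weights are $\gamma(S_\pm)$. These coincide in (a), and in (b) they have different last entries. In both cases $T_0$ preserves each weight space, and the $e_i$ have zero diagonal part.

If all $e_i$ act by zero, the relations of Proposition \ref{pres} say exactly that $M_{S_\pm}$ is an $R(y_\pm)$-module. This proves (a). It also proves (b) for $k\ge3$, since then $s_i\gamma(S_\pm)$ has two equal neighbouring entries.

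For $k=2$ in (b) we have $y_+=-y_-=\pm1$. So $R(y_+)$ and $R(y_-)$ are both nonzero exactly when $\alpha=\beta=0$. If one is zero then $e_1=0$. If both are nonzero, then $T_0^2=1$ and $e_1$ is a pair of opposite maps between $M_{S_+}$ and $M_{S_-}$, subject only to $e_1^2=e_1T_0e_1=0$. Splitting both spaces into eigenspaces of $T_0$ gives $\sK$.

In (c) every path has weight $(\sigma,\dots,\sigma)$. When all $W_i=\sigma$, the relations \eqref{W} and \eqref{R3} reduce to $\alpha\sigma+\beta=0$. This gives the first two statements. The elements $qT_i$ generate an action of the symmetric group $\fS_k$. It permutes the commuting elements $J_1=T_0$ and $J_{i+1}=T_iJ_iT_i$. If $t_0=-1$, then $(J_i-u)^2=0$, so the $J_i-u$ generate a nilpotent ideal. The quotient by this ideal is the algebra \eqref{R1}.

If $t_0\ne-1$, the $J_i$ are diagonalizable with eigenvalues $u$ and $-u^{-1}$. By \eqref{flip}, $e_1J_1J_2=-e_1$. So $e_1$ kills every joint eigenspace on which $J_1=J_2$. By conjugation, the stabilizer in $\fS_k$ of any joint eigenvalue acts trivially on its eigenspace. Thus every module is a direct sum of irreducible modules, each with a basis indexed by the $j$-element subsets of $\{1,\dots,k\}$ for some $j$. All of these occur in $(\FF^2)^{\otimes k}$, with $\fS_k$ permuting the factors and $T_0=\operatorname{diag}(u,-u^{-1})$ acting on the first.
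\end{proof}

\subsection{The irreducible modules}

The irreducible objects of $\cQ_\theta$ are one dimensional, as is clear from Proposition \ref{components} below. Theorem \ref{main} and the reflection principle give the following. Together with Theorem \ref{nonregular}, it classifies the irreducible calibrated modules for all parameters.

\begin{cor}\label{irreps}
Let $\theta$ be regular. The irreducible modules in $\cC_\theta$ are the one dimensional modules given by the characters of $R_+$ and $R_-$, and modules $L(1),\dots,L(n)$. The module $L(l)$ has a basis indexed by the interior paths with $m_{l-1}<h_0<m_l$, and
$$\dim L(l)=\sum_{\substack{m_{l-1}<p<m_l\\p\equiv k}}\ \sum_{g\in G}\operatorname{sgn}(g)\binom{k}{\frac12(k+g(p))},$$
where $G$ is the group generated by the reflections in the real walls.
\end{cor}

\begin{remark}
If step $i$ is the $r$th upward step of $h$, then $\gamma_i=\eta_{h_0+2r-1}$. If it is the $r$th downward step, then $\gamma_i=\eta_{h_0-2r+1}^{-1}$. So a path is a signed filling of a row of $k$ boxes with contents $\eta_{1-k},\eta_{3-k},\dots,\eta_{k-1}$. This row and its rotation are the two rows in \cite[Theorem 4.3]{DR2}, and the marked integers are the markings there. The central element $Z=\sum(W_i+W_i^{-1})$ of \cite{GN,DR2} acts on $\cC_\theta$ as $(q^{k-1}+q^{k-3}+\dots+q^{1-k})C$. At roots of unity this factor can vanish, which is why we use $C$. The extended algebra of \cite{DR2} is $TL_k\otimes\FF[W_0^{\pm1}]$, so its indecomposable calibrated modules are those of $TL_k$ together with a scalar for $W_0$.
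\end{remark}

\section{Indecomposable calibrated representations}

We use the following standard results. Special biserial algebras are of finite or tame type. Their indecomposable modules are the string modules, the band modules and certain projective-injective modules, and the type is finite exactly when there are no bands \cite{WW,BR}. A finite dimensional algebra that is not of finite or tame type is wild \cite{Dr}. An algebra that degenerates to one which is not wild is itself not wild \cite{Ge}.

\subsection{The connected components}

Besides $\sK$, we need the following quivers with relations.
\begin{itemize}
\item $\sA_r$ is a chain of $r$ vertices with opposite arrows between neighbours. All cycles of length two are zero.
\item $\sN$ is one vertex with a loop $x$, and $x^2=0$.
\item $\sL$ has arrows $a\colon V\to U$ and $b\colon U\to V$ and a loop $x$ at $U$. The paths $x^2$, $ab$, $ba$ and $bxa$ are zero.
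\item $\sD_j$, for $j=0,1,2$, has a centre joined by opposite arrows to two leaves on one side and $j$ leaves on the other. All cycles of length two are zero, as are the paths of length two between leaves on the same side.
\end{itemize}

\begin{prop}\label{components}
Let $\theta$ be regular. If there is no real wall, then $\cQ_\theta$ is the category of representations of $\sA_n$. In general each connected component of its quiver is one of $\sA_r$, $\sN$, $\sL$, $\sD_0$, $\sD_1$, $\sD_2$. The component $\sD_2$ occurs if and only if $k\ge3$, $t$ has order $2k-2$, $t_0=t_k=1$ and $\theta^2=-1$.
\end{prop}

\begin{proof}
The first statement is the definition. Assume that there is a real wall. We first show that at most two of the $m_l$ lie in $[1-k,k-1]$. Otherwise two of them, $m<m'$, have $\eta_m=\eta_{m'}^{\pm1}$. If $\eta_m=\eta_{m'}^{-1}$, then $\frac12(m+m')$ is a wall. If $\eta_m=\eta_{m'}$, then the walls are invariant under translation by $\frac12(m'-m)$, and so one of them lies in $(m,m')$. Both contradict the choice of $w_\pm$. If $t_0=-1$ then $\zeta_1=\zeta_2$, and the same argument shows that at most one $m_l$ lies in $[1-k,k-1]$.

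If $R_\pm$ is not attached to any $V_l$, it contributes copies of $\sA_1$ or $\sN$. If $R_+$ is attached to $V_l$ and has dimension $2$, then $m_l=w_+=k-1$ by \eqref{onewall}, and so $l=n$. The same holds at $w_-$.

Suppose that only $w_+$ is real. Then $n\le2$. If $R_+$ is not attached, the $V_l$ form $\sA_n$. If $R_+=\FF$ is attached to $V_n$, we get $\sA_{n+1}$. If it is attached to $V_1$ and $n=2$, we get $\sD_0$. If $R_+=\FF\times\FF$ is attached, we get $\sD_{n-1}$. If $R_+=\FF[x]/(x^2)$ is attached, then $n=1$ and we get $\sL$.

Suppose that both walls are real. Then $n\le1$, and $n=1$ implies $t_0\ne-1$. So the component of $V_1$ has at most two leaves on each side, and it is one of $\sA_1,\sA_2,\sA_3,\sD_0,\sD_1,\sD_2$. It is $\sD_2$ exactly when $w_\pm=\pm(k-1)$ and both are marked. The condition on the walls says that $t$ has order $2k-2$ and $\theta^2=-1$. Then $\{\eta_{w_+},\eta_{w_-}\}=\{1,-1\}$, and both are marked exactly when $\alpha=\beta=0$.
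\end{proof}

\subsection{The indecomposable modules}

Consider a representation of $\sD_j$ with centre $V$ and maps $a_i\colon V\to Y_i$ and $b_i\colon Y_i\to V$ to and from the leaves. Let $1,2$ be the leaves on the first side. Put $I_i=\im b_i$ and $K_i=\ker a_i$. These subspaces satisfy
\begin{equation}\label{system}
I_i\subseteq K_{i'}\qquad\text{whenever $i$ and $i'$ are on the same side, including $i=i'$.}
\end{equation}
A vector of $\ker b_i$ outside $\im a_i$ spans a direct summand. If there is no such vector, then $Y_i\cong V/K_i\oplus I_i$, compatibly with $a_i$ and $b_i$. Hence the indecomposable representations, apart from the irreducible ones at the leaves, correspond bijectively to the indecomposable systems of subspaces \eqref{system}.

\begin{thm}\label{indec}
The indecomposable representations of the components other than $\sD_2$ are as follows. Through Theorems \ref{main} and \ref{nonregular} they give the indecomposable calibrated modules.
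\begin{enumerate}[(a)]
\item $\sA_r$ has $2^{r+1}-r-2$. Choose an interval of vertices and place $\FF$ at each. Between neighbours in the interval, let one of the two arrows be $1$ and the other $0$.
\item $\sN$ has two, namely $\FF$ and $\FF[x]/(x^2)$.
\item $\sL$ has twelve. Four have $x=0$ and come from $\sA_2$. In the others $U$ has a basis $z_1$, $z_2=xz_1$. To each $z_i$ is attached either nothing, or a basis vector of $V$ sent to $z_i$ by $a$, or a basis vector $bz_i$ of $V$. The one choice with $bxa\ne0$ is excluded.
\item $\sD_0$ has nine: the two leaves and the seven systems \eqref{system} with $\dim V=1$.
\item $\sD_1$ has thirty: the three leaves, the $21$ systems with $\dim V=1$, and six systems with $\dim V=2$. For the last six, fix distinct lines $\ell_1,\ell_2,\ell_3$ in $V$. Either $(I_i,K_i)=(\ell_i,V)$ for $i=1,2$, or $(I_i,K_i)=(0,\ell_i)$ for $i=1,2$. The pair $(I_3,K_3)$ is $(0,\ell_3)$, $(\ell_3,\ell_3)$ or $(\ell_3,V)$.
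\end{enumerate}
\end{thm}

\begin{proof}
The algebras in (a)--(d) are string algebras. In (a) and (d) a string cannot cross an edge of the chain and immediately cross it back. So the strings are the oriented intervals that avoid the relations. In (c), a string meets the vertex $V$ only at its ends, and it passes through $U$ only between the loop and one of $a,b$. So it uses the loop at most once. In all these cases there are no bands, and the strings are the ones listed.

For (e), put $V'=I_1+I_2$. Choose a complement $V''$ of $V'$ such that $I_3$ and $K_3$ are the sums of their intersections with $V'$ and $V''$. This is possible because two flags in a vector space have a common adapted basis. Since $K_1$ and $K_2$ contain $V'$, the whole system splits along $V=V'\oplus V''$. So an indecomposable system has $K_1=K_2=V$ or $I_1=I_2=0$. In both cases what remains is a pair of subspaces and a two step flag, which is a representation of a quiver of type $D_5$. By Gabriel's theorem \cite{Ga}, $\dim V\le2$. The three positive roots with coefficient $2$ at the branch vertex give the listed systems.
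\end{proof}

\subsection{Representation type}

\begin{thm}\label{type}
The category $\cC_\theta$ has finitely many indecomposable objects, except possibly in the following two cases.
\begin{enumerate}[(a)]
\item If $t$ has order $2k-2$, $t_0=t_k=1$ and $\theta^2=-1$, then $\cC_\theta$ is tame, with infinitely many indecomposable objects.
\item Let $t=1$, $t_0=t_k=-1$ and $\theta=uvq^{1-k}$. If $k\ge4$, then $\cC_\theta$ is wild. If $k=3$, or if $k=2$ and $\chr\FF=2$, it is tame, with infinitely many indecomposable objects. If $k=2$ and $\chr\FF\ne2$, it is of finite type.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorems \ref{main}, \ref{nonregular} and \ref{indec} and Proposition \ref{components}, only $\sK$, $\sD_2$ and Theorem \ref{nonregular}(c) with $t_0=-1$ remain. The first two make up case (a). In the third, $\zeta_1=\zeta_2$, so $\sigma=\pm1$ is marked exactly when $\sigma=uv$. This is case (b).

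\step{Step 1: Case (a).}
The algebra $\sK$ is a string algebra, and going round the square with alternating arrows gives a band. For $\sD_2$, the systems \eqref{system} are the representations of a poset with two components. Each component consists of two minimal elements lying below two maximal ones.

By Nazarova's theorem \cite{Na}, a finite poset is wild only if it contains one of $(1,1,1,1,1)$, $(1,1,1,2)$, $(2,2,3)$, $(1,3,4)$, $(1,2,6)$, $(N,5)$. Here each integer stands for a chain of that size, $N$ is the four element zigzag, and the listed pieces are mutually incomparable. Our poset has width four and no chain of three elements, which leaves only $(1,1,1,2)$. This does not occur either, because an element outside a four element antichain is comparable to two of its members. Taking all $K_i=V=\FF^2$ and four distinct lines $I_i$ gives infinitely many indecomposable systems, distinguished by the cross ratio.

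\step{Step 2: Case (b), lower bounds.}
After multiplying $e_1,\dots,e_{k-1}$ by $q$, we may take $e_i=s_i-1$, where the $s_i$ now denote the generators of $\fS_k$. A $\cB_k$-module is then a module for \eqref{R1} with an operator $e_0$ that commutes with $\fS_{k-1}=\langle s_2,\dots,s_{k-1}\rangle$ and satisfies $e_0^2=0$ and $e_1e_0e_1=0$.

For a direct sum $M$ of weight spaces of $(\FF^2)^{\otimes k}$, with repetitions allowed, put
$$X(M)=\{x\in\End_{\fS_{k-1}}(M)\mid e_1xe_1=0\}.$$
This space contains an invertible element, namely $\operatorname{diag}(1,-1)$ acting on the first tensor factor. For invertible $x\in X(M)$, let $e_0$ act on $M\oplus M$ by $(m,m')\mapsto(0,xm)$. An isomorphism between two such modules preserves $\im e_0=0\oplus M$. So $x$ and $x'$ give isomorphic modules only if $x'=g_1xg_0^{-1}$ with $g_0,g_1\in\Aut_{\fS_k}(M)$.

In characteristic $0$, let $Y_i$ be the Specht module of shape $(k-i,i)$. Then $e_1Y_0=0$, and for $i>0$ the space $e_1Y_i$ is the Specht module of shape $(k-1-i,i-1)$ for $\langle s_3,\dots,s_{k-1}\rangle$. So the condition $e_1xe_1=0$ on $\fS_{k-1}$-maps $Y_i\to Y_j$ is empty unless $i=j>0$, when it is one linear condition. By the branching rule there is a nonzero solution when $|i-j|=1$, when $i=j=0$, and when $i=j=1$ and $k\ge3$.

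Let $k\ge4$, and let $M$ be the permutation module on the subsets of size one or two. In characteristic $0$ it is $Y_0^2\oplus Y_1^2\oplus Y_2$. So
$$\dim X(M)\ge4+4+2(4+2)=20\qquad\text{and}\qquad\dim\End_{\fS_k}(M)=9.$$
Both statements hold in every characteristic. Indeed, $X(M)$ is defined by integral linear equations, and the second dimension is a number of orbits. Thus $M^{\oplus\nu}$ yields a family of modules of dimension $2\nu\dim M$ that depends on at least $20\nu^2-18\nu^2=2\nu^2$ parameters up to isomorphism. For a tame algebra, the modules of dimension $d$ depend on at most $d$ parameters, one for each indecomposable summand. Taking $\nu$ large shows that $\cB_k$ is wild.

For $k=3$, use the permutation module on the subsets of size one. Then $\dim X(M)\ge4$. The group $\Aut_{\fS_3}(M)^2$ has dimension $4$ and its diagonal scalars act trivially, so there are infinitely many orbits. Hence $\cB_3$ is not of finite type.

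\step{Step 3: Case (b) with $k=2$.}
If $\chr\FF=2$, then $\cB_2$ is the string algebra with relations $e_0^2=e_1^2=e_1e_0e_1=0$, and it has a band. Otherwise, split a module by the idempotent $-e_1/2$. Then $e_0=\left(\begin{smallmatrix}0&b\\a&x\end{smallmatrix}\right)$, with relations $ba=bx=xa=0$ and $ab=-x^2$. This algebra is special biserial and has no bands.

\step{Step 4: $\cB_3$ is not wild.}
Let $\chr\FF\ne2$, and put $f=-e_2/2$ and $f'=1-f$. Set $a=f'e_1f$, $b=fe_1f'$ and $x=f'e_0f'$. The relations \eqref{R1} become $e_1=-2(a-f/2)(b-f/2)$ and $ba=\frac34f$. The relation $e_1e_0e_1=0$ becomes $fe_0f=-4bxa$. So $\cB_3$ is the case $\lambda=\frac34$ of the quiver algebra with arrows $a,b,x$ and relations
$$ba=\lambda f,\qquad x^2=0,\qquad(bxa)^2=0.$$
By the diamond lemma, the $20$ paths avoiding $ba$, $x^2$ and $(bxa)^2$ form a basis for every $\lambda$. The algebras with $\lambda\ne0$ are isomorphic, by rescaling $b$. The one with $\lambda=0$ is a string algebra. So $\cB_3$ is not wild.

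Let $\chr\FF=2$. Then $e_2$ and $e_1$ are the matrix units $E_{12}$ and $E_{21}$ on a decomposition $V\oplus V\oplus U$ of any module. The relations $e_0e_2=e_2e_0$ and $e_1e_0e_1=0$ say that
$$e_0=\begin{pmatrix}y&0&b\\0&y&0\\0&a&x\end{pmatrix}.$$
Imposing $e_0^2=0$ shows that $\cB_3$ is Morita equivalent to the case $\lambda=1$ of
$$x^2=y^2=ba=0,\qquad yb=\lambda bx,\qquad ay=\lambda xa,\qquad bxa=0,\qquad abx=xab.$$
For $\lambda\ne0$ the last two relations follow from the others. By the diamond lemma, the two vertex idempotents and $x,y,a,b,xa,bx,ab,xab$ form a basis for every $\lambda$. The algebras with $\lambda\ne0$ are isomorphic, by rescaling $y$. The one with $\lambda=0$ is special biserial. Again $\cB_3$ is not wild.
\end{proof}

\begin{example}
Let $k\ge3$, let $t$ have order $2k-2$, and take $u=v=1$ and $\theta^2=-1$. The real walls are $\pm(k-1)$, and exactly four paths meet them. So $\cC_\theta$ has one irreducible module of dimension $2^k-4$ and four of dimension one. Choose four distinct lines in $V_1=\FF^2$. Put $a_\pm=0$, and let $b_\pm$ embed the four one dimensional leaves as these lines. Then \eqref{actT}--\eqref{actX} give a one parameter family of indecomposable calibrated modules of dimension $2^{k+1}-4$, all with the same composition factors.
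\end{example}

\end{document}
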